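\documentclass[aps,prl,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\fQ}{f_\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bsig}{\hat{\boldsymbol{\sigma}}}

\begin{document}

\title{Sum rules limit the quantum Fisher information of monitored quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that unstructured monitored circuits never develop a divergent quantum Fisher information density, even at their entanglement transition.
Here, we prove bounds that hold at every nonzero measurement rate and for every number of qubits $L$.
Let each qubit be measured along random axes at rate $\gamma$, while arbitrary adaptive two-qubit operations act at rate $J$.
For stabilizer dynamics in any geometry, the time-averaged Fisher density is at most $1+6J/\gamma$, which is optimal up to a constant factor.
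For arbitrary dynamics on a chain, it grows at most as $\log L$.
These bounds cover the standard Clifford and Haar brickwork circuits.
At the instants that follow a gate layer we obtain weaker bounds, which still exclude a genuinely multipartite phase.
Finally, for a circuit with two-site measurements, we prove that such a phase survives rare parity-preserving gates and is destroyed by any density of generic Clifford gates.
\end{abstract}

\maketitle

\textbf{Introduction}
Circuits of unitary gates and mid-circuit measurements realize phases of matter that are visible only in individual quantum trajectories~\cite{fisher}.
The best-known example is the transition from volume-law to area-law entanglement driven by the measurement rate~\cite{li,skinner}.
For qubits with generic gates, its critical point has not been solved, and what is known about it comes mostly from numerics and replica arguments.

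A natural question is whether these trajectories contain the multipartite entanglement that is useful for metrology, as measured by the quantum Fisher information (QFI)~\cite{pezze}.
The QFI density $\fQ$ can diverge in monitored Ising chains~\cite{paviglianiti}.
For unstructured Haar and Clifford circuits, however, Lira-Solanilla, Turkeshi, and Pappalardi found numerically that $\fQ<2$ at all measurement rates~\cite{lira}.
They supported this with a heuristic based on a numerically estimated critical exponent, and observed $\fQ\propto L$ only in symmetric circuits.
Related studies have found algebraically decaying few-party entanglement at criticality~\cite{avakian,allen,lyu}, a growing entanglement depth~\cite{sharma}, and a random-graph structure in the volume-law phase~\cite{zhang}.
Reference~\cite{lyu} also derives inequalities for decay exponents.
These rely either on monogamy, which does not constrain the correlations of a cat state, or on a sign assumption for the multipartite mutual information.
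To our knowledge, no proof has excluded even $\fQ\propto L$ at the critical point.

In this work, we bound the QFI without solving the dynamics.
We use two \emph{sum rules}, which balance the effect of the measurements against that of all other operations, first for the single-qubit purity and then for the entanglement entropy.
Several ingredients have a history.
Shimizu and Miyadera related large collective fluctuations to instability under local measurements~\cite{shimizu}.
Our purity balance is a dynamical version of the pinning, or correlation-rounding, argument~\cite{pinning}.
The entropy balance was used in Refs.~\cite{chan,fan} to discuss the stability of the volume law.
Our contribution is to turn these balances into bounds on the QFI \emph{optimized separately on each trajectory}.

We find that \emph{the time-averaged Fisher density of unstructured circuits cannot grow as any power of $L$, at or away from criticality}.
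It is bounded for Clifford gates and at most logarithmic for Haar gates.
The same bounds hold for every local protocol on a chain monitored along random axes, even with feedback based on the full measurement record.

\textbf{Quantum Fisher information and connected correlations.}
For a pure state of $L$ qubits, the optimized QFI density is~\cite{lira}
\begin{equation}
\fQ=\frac1L\max_{\{\mathbf n_i\}}\Var\Big(\sum_{i=1}^L\mathbf n_i\cdot\bsig_i\Big),
\label{eq:f}
\end{equation}
where the $\mathbf n_i$ are unit vectors.
A value $\fQ>m$ certifies entanglement among at least $m+1$ qubits~\cite{hyllus}.
Following Ref.~\cite{lira}, we call a phase with $\fQ\propto L$ \emph{genuinely multipartite}.
A small $\fQ$ limits the sensitivity to on-site rotations, but it does not exclude other forms of multipartite entanglement~\cite{sharma}.

Let $\mathbf m_i=\langle\bsig_i\rangle$.
For $i\ne j$, let $C_{ij}$ be the $3\times3$ matrix with entries $C_{ij}^{\alpha\beta}=\langle\hat\sigma_i^\alpha\hat\sigma_j^\beta\rangle-m_i^\alpha m_j^\beta$.
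With $\|\cdot\|$ the Frobenius norm, we define
\begin{equation}
\Gamma=\frac1L\sum_{i\ne j}\|C_{ij}\|^2 .
\end{equation}
The diagonal terms of Eq.~\eqref{eq:f} contribute at most one, so
\begin{equation}
\fQ\le
\begin{cases}
1+\sqrt{L\Gamma}&\text{for any pure state},\\
1+\Gamma&\text{for stabilizer states}.
\end{cases}
\label{eq:fGamma}
\end{equation}
The first line is the Cauchy--Schwarz inequality.
The second holds because a stabilizer state has $C_{ij}^{\alpha\beta}\in\{0,\pm1\}$, so that $\mathbf n_i\cdot C_{ij}\mathbf n_j\le\sum_{\alpha\beta}|C_{ij}^{\alpha\beta}|=\|C_{ij}\|^2$.

\textbf{Circuits monitored along random axes.}
Consider a ring of $L\ge4$ qubits, initially in a pure product state, which evolves during $0\le t<T$ under two kinds of events.

(i) \emph{Probes.} Each site $j$ has an independent Poisson clock of rate $\gamma>0$.
When it rings, $\mathbf a\cdot\bsig_j$ is measured projectively.
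The unit vector $\mathbf a$ is drawn afresh with $\E[a^\alpha a^\beta]=\delta^{\alpha\beta}/3$, for instance uniformly from the sphere or from the coordinate axes.

(ii) \emph{Operations.} These are arbitrary instruments on the two qubits of a bond, with one Kraus operator per outcome.
They include unitary gates and one- or two-site measurements.
Their choice and timing may depend on the entire past, but not on future probes.
The expected number of operations on each bond is at most $JT$.

Outcomes follow the Born rule, and an open chain is the special case in which one bond is never used.
We write
\begin{equation}
\overline{F}=\frac1T\int_0^T\!dt\;\E\,F(\psi_t)
\end{equation}
for the average over trajectories and time.
Our main result is that, for every such process and every $T>0$,
\begin{align}
\overline{\fQ}&\le1+\frac{6J}{\gamma}&&\text{(stabilizer trajectories)},\label{eq:main1}\\
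\overline{\fQ}&\le4+\frac{100J}{\gamma}\log_2(2L)&&\text{(all trajectories)}.\label{eq:main2}
\end{align}

To prove Eq.~\eqref{eq:main1}, we follow $\Phi=\sum_i|\mathbf m_i|^2\in[0,L]$.
A probe at $j$ gives the outcomes $\pm$ with probabilities $(1\pm\mu)/2$, where $\mu=\mathbf a\cdot\mathbf m_j$.
For $i\neq j$, it maps $\mathbf m_i$ to $\mathbf m_i\pm C_{ij}\mathbf a/(1\pm\mu)$.
The mean change of $|\mathbf m_i|^2$ is therefore
\begin{equation}
\frac{|C_{ij}\mathbf a|^2}{1-\mu^2}\ge|C_{ij}\mathbf a|^2 ,
\label{eq:gain}
\end{equation}
with both sides zero when $|\mu|=1$.
The probed site becomes pure, so it contributes no loss.
Averaging over the axis replaces the right-hand side by $\|C_{ij}\|^2/3$.
Since the clocks and axes are independent of the past, the probes raise $\E\Phi$ by at least $\gamma TL\overline\Gamma/3$ in total.

An operation lowers the contribution of its own two sites by at most $2$.
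On any other site it preserves the outcome average of $\mathbf m_i$, so by convexity it cannot lower that of $|\mathbf m_i|^2$.
The total loss is thus at most $2JLT$.
As $\Phi$ starts at its maximum, the gain cannot exceed the loss, which gives the first sum rule,
\begin{equation}
\overline\Gamma\le6J/\gamma .
\label{eq:rule1}
\end{equation}
Together with Eq.~\eqref{eq:fGamma}, this proves Eq.~\eqref{eq:main1}.

Geometry played no role in this argument.
Equations~\eqref{eq:main1} and~\eqref{eq:rule1} hold in any dimension, and for all-to-all circuits, if the expected number of two-qubit operations is at most $JLT$.
For non-stabilizer states in these geometries we obtain $\overline{\fQ}\le1+\sqrt{6JL/\gamma}$.

The dependence on $J/\gamma$ in Eq.~\eqref{eq:main1} is optimal.
Take $\gamma=1/l$ and divide the ring into blocks of $l\ge2$ sites.
At each integer time, measure all $\hat\sigma^z_i$ and then all $\hat\sigma^x_i\hat\sigma^x_{i+1}$ inside the blocks, so that $J=2$ for integer $T$.
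Each block becomes a cat state with QFI $l^2$, and it escapes the probes for a full period with probability $1/e$.
Hence $\overline{\fQ}\ge J/(2e\gamma)$.

For general states, Eq.~\eqref{eq:rule1} still allows many weak correlations to add up along the optimal directions.
In one dimension, this is limited by the entanglement entropy $S_A$ of an arc $A$, which we measure in nats.
Let $\chi_j(A)\ge0$ be the decrease of $S_A$ that a probe at $j$ would cause in the current state, averaged over its axis and outcome.
Only operations at the two ends of $A$ can replace this entropy, which gives the second sum rule,
\begin{equation}
\sum_j\overline{\chi_j(A)}\le K\equiv\frac{4J\ln2}{\gamma}.
\label{eq:rule2}
\end{equation}
On the other hand, correlations force a loss of entropy.
For every Hermitian $\hat O$ supported in $A$ and every $j\notin A$,
\begin{equation}
\sum_\alpha\Cov(\hat O,\hat\sigma_j^\alpha)^2\le6\,\Var(\hat O)\,\chi_j(A).
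\label{eq:cov}
\end{equation}
Both relations are proved in the End Matter.

Equation~\eqref{eq:cov} holds state by state for all $\hat O$ at once.
We may therefore build $\hat O$ from the optimal directions of each trajectory.
This resolves the difficulty, noted in Ref.~\cite{lira}, that optimization and trajectory average do not commute.
Doubling the support of $\hat O$ repeatedly leads to
\begin{equation}
\sqrt{\overline{\fQ}/2}\le1+\sqrt{\tfrac32}\,(2+\sqrt2)\sum_{d=1}^{\ell}\sqrt{\frac{\chi(d)}{2^{\lceil\log_2d\rceil}}},
\label{eq:scales}
\end{equation}
cf. End Matter.
Here $\ell$ is the largest power of two with $2\ell\le L$.
The function $\chi(d)$ is $\overline{\chi_j(A)}$ for a site at distance $d$ to the right of an arc of length $\ell$, averaged over the position of the arc.
Equation~\eqref{eq:main2} follows from Eqs.~\eqref{eq:rule2} and~\eqref{eq:scales}.

The logarithm in Eq.~\eqref{eq:main2} arises only from marginal decay of $\chi(d)$.
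If $\chi(d)$ is comparable to a pure power $d^{-h}$, uniformly in $L$, then Eq.~\eqref{eq:rule2} forces $h>1$, and Eq.~\eqref{eq:scales} gives $\overline{\fQ}=O(1)$.
Under this scaling hypothesis, no numerical value of an exponent is needed.
None of our other statements assumes it.

Equation~\eqref{eq:main2} also holds for noisy operations and for records that are partly lost.
Resolving all Kraus operators and outcomes gives a process of the above type.
Its states average to the mixed trajectory, and the optimized QFI is convex in the state~\cite{pezze}.

\textbf{Unstructured monitored circuits.}
We now turn to the brickwork circuits studied in Ref.~\cite{lira}, on a ring of even length initialized in $|0\rangle^{\otimes L}$.
Layers of uniformly random Haar or Clifford gates act at $t=0,1,2,\dots$.
Between two layers, each $\hat\sigma^z_j$ is measured with probability $p\in(0,1)$.
We place these measurements at Poisson times of rate
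\begin{equation}
\gamma=-\ln(1-p).
\end{equation}
Repeating a measurement has no effect, so the states at integer times are exactly those of the usual circuit.
At intermediate times, the last measurement layer is partly complete.

The random gates make the measurement axis effectively random, cf. End Matter.
Our bounds therefore apply with $J=1/2$ for any even $T$:
\begin{equation}
\overline{\fQ}\le
\begin{cases}
1+3/\gamma&\text{(Clifford)},\\
4+(50/\gamma)\log_2(2L)&\text{(Haar)}.
\end{cases}
\label{eq:brick}
\end{equation}
At the Clifford critical point $p\simeq0.16$~\cite{li}, this gives $\overline{\fQ}<19$ for every $L$.
In the critical scaling form $\fQ\sim L^{1-2\Delta}$~\cite{hauke,lira}, Eq.~\eqref{eq:brick} excludes $\Delta<1/2$ for the time-averaged density of both ensembles.

A time average does not control the particular instants right after a gate layer.
For these we use the randomness of the measurement locations, in the spirit of disorder-fluctuation bounds in statistical mechanics~\cite{chayes}.
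Let $[F]=T^{-1}\sum_{t=1}^T\E F(\psi_t)$, with $T$ even and $\psi_t$ taken just after the gates.
We prove in the End Matter that
\begin{equation}
[\Gamma]\le\frac{10^3}{p^4(1-p)^4}\,(\ln L)^{3/2}.
\label{eq:strobe}
\end{equation}
By Eq.~\eqref{eq:fGamma}, at any fixed $p\in(0,1)$,
\begin{equation}
[\fQ]=
\begin{cases}
O(\ln^{3/2}L)&\text{(Clifford)},\\
O(L^{1/2}\ln^{3/4}L)&\text{(Haar)}.
\end{cases}
\label{eq:strobef}
\end{equation}

All these bounds extend to the stationary state.
With probability $p^L$, a layer measures every qubit, and the next gates then erase all memory of the past.
The ensemble thus converges to a unique one of period two, whose even and odd steps differ by a translation.
As $T\to\infty$, $[\fQ]$ tends to the stationary value at integer times, and $\overline{\fQ}$ to its average over one step.

\textbf{Structured monitored circuits.}
Two-site measurements can build cat states, and Ref.~\cite{lira} found numerically that these survive random gates only if the gates conserve the parity $\prod_i\hat\sigma^z_i$.
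We prove this dichotomy for a layered version of that model, again starting from $|0\rangle^{\otimes L}$.
At each integer time, every $\hat\sigma^x_i\hat\sigma^x_{i+1}$ is measured with probability $p_{xx}$.
Next, each brick of the current layer receives a gate with probability $p_u$.
During the following unit of time, each $\hat\sigma_j^z$ is measured at rate $\gamma_z=-\ln(1-p_z)$.

If the gates are uniformly random Cliffords, then for any $p_{xx}$, any $p_u>0$, any $0<p_z<1$, and integer $T$,
\begin{equation}
\overline{\fQ}\le1+\frac{34560}{p_u\gamma_z}.
\label{eq:broken}
\end{equation}
Suppose instead that the gates conserve parity and are otherwise arbitrary.
If $\max(1-p_{xx},\,p_u+p_z)\le1/225$, then
\begin{equation}
\E\fQ(\psi_t)\ge L/2\qquad\text{for all }t\ge L.
\label{eq:protected}
\end{equation}
Both statements are proved in the End Matter, with no attempt to optimize the constants.
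The second is a standard Peierls estimate, built on the percolation picture of Refs.~\cite{lang,sang}.

Equation~\eqref{eq:protected} shows that a condition on the measurement axes is necessary for Eqs.~\eqref{eq:main1} and~\eqref{eq:main2}.
Conversely, those equations show that random-axis probes at any positive rate destroy the protected phase, and that no feedback with finite $J$ can restore it.

\textbf{Conclusions.}
We derived rigorous bounds on the trajectory-optimized QFI of monitored circuits.
They exclude a genuinely multipartite phase in the unstructured Clifford and Haar circuits for all $0<p<1$.
They also show that this is not specific to random dynamics: a large QFI makes isotropic measurements purify qubits and remove entanglement faster than local operations can compensate.

Some questions remain open.
We do not recover the numerical constant $2$ of Ref.~\cite{lira}.
For Haar gates, we remove the logarithm only under a scaling hypothesis.
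The integer-time bounds are weaker than the time-averaged ones, and the numerics suggest that they are not tight.
It would also be interesting to know whether non-stabilizer circuits in higher dimensions can reach the $\sqrt L$ growth allowed by Eq.~\eqref{eq:rule1}.

\clearpage
\begin{center}\textbf{End Matter}\end{center}

\textbf{Entropy sum rule.}
An instrument acting on one side of a bipartition preserves the outcome-averaged state of the other side.
By concavity, it cannot increase the mean entanglement entropy.
This gives $\chi_j(A)\ge0$, and shows that only operations on the two boundary bonds can raise $\E S_A$.

Let such an operation involve the site $b\notin A$.
It cannot raise the mean of $S_{A\cup b}$, and $|S_{A\cup b}-S_A|\le\ln2$ both before and after it acts.
It therefore raises the mean of $S_A$ by at most $2\ln2$ (see Ref.~\cite{lu} for a related bound).
Initially $S_A=0$, so
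\begin{equation}
0\le\E S_A(T)\le4JT\ln2-\gamma T\sum_j\overline{\chi_j(A)},
\label{eq:budget}
\end{equation}
which is Eq.~\eqref{eq:rule2}.

To prove Eq.~\eqref{eq:cov}, take a real random variable $Y$ and a sign $s=\pm1$.
Pinsker's inequality, applied at each value of $Y$, bounds their mutual information by $I(Y{:}s)\ge\frac12\Var(\E[s|Y])$.
Since $\Cov(Y,s)=\Cov(Y,\E[s|Y])$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Cov(Y,s)^2\le2\,\Var(Y)\,I(Y{:}s).
\label{eq:pinsker}
\end{equation}
Now let $Y$ and $s$ be the outcomes of the commuting observables $\hat O$ and $\mathbf a\cdot\bsig_j$.
The probe prepares states $\rho_A^s$ with probabilities $P_s$, and their mean is $\rho_A$.
Holevo's bound~\cite{holevo} states that the outcome $Y$ of any measurement on $A$ obeys
\begin{equation}
I(Y{:}s)\le S(\rho_A)-\sum_sP_sS(\rho_A^s).
\label{eq:holevo}
\end{equation}
The right-hand side is the mean entropy loss for this axis.
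Combining Eqs.~\eqref{eq:pinsker} and~\eqref{eq:holevo} and averaging over $\mathbf a$ proves Eq.~\eqref{eq:cov}.

\textbf{Logarithmic bound on the Fisher density.}
For each state, fix directions $\{\mathbf n_i\}$ that attain the maximum in Eq.~\eqref{eq:f}.
Define
\begin{equation}
\hat O_{x,l}=\!\!\sum_{i=x-l+1}^{x}\!\!\mathbf n_i\cdot\bsig_i,\qquad
w_l=\frac1{lL}\sum_x\overline{\Var(\hat O_{x,l})},
\end{equation}
so that $w_1\le1$.
Let $A_x$ be the arc of length $\ell$ ending at $x$.
Then $\chi(d)=L^{-1}\sum_x\overline{\chi_{x+d}(A_x)}$, and Eq.~\eqref{eq:rule2} gives $\sum_{d=1}^\ell\chi(d)\le K$.

For $1\le d\le l\le\ell$, the operator $\hat O_{x,l}$ is supported in $A_x$, and $x+d\notin A_x$ because $2\ell\le L$.
By Eq.~\eqref{eq:cov},
\begin{equation}
\Cov(\hat O_{x,l},\hat O_{x+l,l})\le\sum_{d=1}^l\sqrt{6\Var(\hat O_{x,l})\,\chi_{x+d}(A_x)} .
\end{equation}
We insert this in the variance of $\hat O_{x+l,2l}=\hat O_{x,l}+\hat O_{x+l,l}$.
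Averaging over $x$, time, and trajectories with the Cauchy--Schwarz inequality, we find
\begin{equation}
w_{2l}\le w_l+\sqrt{\frac{6w_l}{l}}\sum_{d=1}^l\sqrt{\chi(d)} .
\end{equation}
Completing the square gives
\begin{equation}
\sqrt{w_{2l}}\le\sqrt{w_l}+\sqrt{\frac{3}{2l}}\sum_{d=1}^l\sqrt{\chi(d)} .
\end{equation}
We sum this over $l=1,2,4,\dots,\ell$.
For fixed $d$, the sum of $l^{-1/2}$ over powers of two $l\ge d$ is at most $(2+\sqrt2)\,2^{-\lceil\log_2d\rceil/2}$.
Hence $\sqrt{w_{2\ell}}$ is bounded by the right-hand side of Eq.~\eqref{eq:scales}.

The full collective operator equals $(2\ell)^{-1}\sum_x\hat O_{x,2\ell}$.
Its variance is therefore at most $L(2\ell)^{-2}\sum_x\Var(\hat O_{x,2\ell})$.
It follows that $\overline{\fQ}\le(L/2\ell)\,w_{2\ell}\le2w_{2\ell}$, which proves Eq.~\eqref{eq:scales}.

Finally,
\begin{equation}
\sum_{d=1}^\ell2^{-\lceil\log_2d\rceil}=1+\tfrac12\log_2\ell\le\tfrac12\log_2(2L).
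\end{equation}
Applying Cauchy--Schwarz to Eq.~\eqref{eq:scales} and using $(1+y)^2\le2+2y^2$, we obtain
\begin{equation}
\overline{\fQ}\le4+3(2+\sqrt2)^2K\log_2(2L).
\end{equation}
Since $12(2+\sqrt2)^2\ln2<100$, Eq.~\eqref{eq:main2} follows.

\textbf{Random axes in brickwork circuits.}
Let $\psi'$ evolve under the brickwork gates and random-axis probes.
The axes are uniform on the sphere for Haar gates, and uniform on the signed coordinate axes for Clifford gates.
We couple $\psi'$ to a trajectory $\psi$ of the $\hat\sigma^z$-monitored circuit so that the two differ only by on-site unitaries.
All unitaries below are Clifford in the Clifford case.

Suppose that $\psi'=(\bigotimes_j\hat v_j)\psi$ before a gate layer.
Write the first observable to be probed at $j$ in the next period as $\hat r_j\hat\sigma_j^z\hat r_j^\dagger$, with $\hat r_j$ uniformly random.
If the gate $\hat U'$ acts on sites $i,j$ of $\psi'$, we apply
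\begin{equation}
\hat U=(\hat r_i\otimes\hat r_j)^\dagger\,\hat U'\,(\hat v_i\otimes\hat v_j)
\end{equation}
to $\psi$.
By invariance of the gate distribution, $\hat U$ is uniform and independent of the past and of the $\hat r_j$.
After the layer, $\psi'=(\bigotimes_j\hat r_j)\psi$.
The first probe of each site of $\psi'$ is thus a $\hat\sigma^z$ measurement of $\psi$.
Later probes in the same period only rotate a qubit that is already factorized, which closes the induction.
Both $\fQ$ and $\Gamma$ are invariant under on-site unitaries, so Eq.~\eqref{eq:brick} follows.

\textbf{Bound at integer times.}
We use the random-axis circuit and set $v=p(1-p)$.
Choose $t$ uniformly from $\{0,\dots,T-1\}$ and draw an axis for every site.
Let $X_1,\dots,X_L=\pm1$ be the outcomes that would result from measuring all sites of $\psi_t$ along these axes.
The actual layer reveals $X_M$, where the set $M$ contains each site independently with probability $p$.
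All Shannon entropies $H$ and mutual informations $I$ below are evaluated at fixed $t$, $\psi_t$, and axes, and then averaged over them.
Define
\begin{equation}
c_{ij}=\E_M\,I(X_i{:}X_j|X_{M\setminus\{i,j\}})\ge0 .
\end{equation}

\emph{Step 1: one cut.}
For an arc $A$ of length $L/2$, let
\begin{equation}
G(M)=H(X_{M\cap A})+H(X_{M\setminus A})-H(X_M).
\end{equation}
This is a mutual information, so $0\le G\le(L/2)\ln2$.
By Holevo's bound, it is at most the mean loss of $S_A$ caused by measuring $M\setminus A$.
Measuring $M\cap A$ afterwards can only add to that loss.
Equation~\eqref{eq:budget} with $J=1/2$ thus gives $g\equiv\E_MG\le2\ln2$.

Let $\xi_i=(\mathbf 1_{i\in M}-p)/v$.
Averaging a function of $M$ against $\xi_i$ takes its finite difference with respect to including $i$.
For $i\in A$ and $j\notin A$, only the last term of $G$ has a nonzero mixed difference, and we find
\begin{equation}
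\E_M[G\,\xi_i\xi_j]=c_{ij}.
\end{equation}

We bound these coefficients by a form of the level-two inequality of Boolean analysis~\cite{odonnell}, which we now derive.
Put $c_A^2=\sum_{i\in A,j\notin A}c_{ij}^2$.
We may assume $c_A>0$, which implies $g>0$.
With $Z=c_A^{-1}\sum_{i\in A,j\notin A}c_{ij}\xi_i\xi_j$, we have $c_A=\E_M[GZ]$.

Each $\xi_i$ is centered and has range $1/v$, so Hoeffding's lemma gives $\E e^{y\xi_i}\le e^{y^2/(8v^2)}$ for all real $y$.
Because $Z$ is affine in each $\xi_i$, replacing them one at a time by centered Gaussians of variance $1/(4v^2)$ can only increase $\E e^{2v^2Z}$.
The Gaussian integral yields
\begin{equation}
\E_Me^{2v^2Z}\le\prod_k\big(1-s_k^2/4\big)^{-1/2}\le2/\sqrt3 .
\end{equation}
Here the $s_k$ are the singular values of the matrix $(c_{ij}/c_A)_{i\in A,j\notin A}$, and $\sum_ks_k^2=1$.
Jensen's inequality for the probability weight $G/g$ now gives
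\begin{equation}
\frac{2v^2c_A}{g}\le\ln\E_M\Big[\frac Gg\,e^{2v^2Z}\Big]\le\ln\frac Lg .
\end{equation}
For $L\ge4$, we have $g\ln(L/g)\le2\ln2\,\ln L+1/e\le2\ln L$.
Therefore $c_A\le v^{-2}\ln L$.

\emph{Step 2: all cuts.}
Let $d_{ij}$ be the distance on the ring.
Exactly $d_{ij}$ of the $L$ arcs contain $i$ but not $j$, so $\sum_{i\ne j}d_{ij}c_{ij}^2\le Lv^{-4}\ln^2L$.
Also, $\sum_{i\ne j}1/d_{ij}\le3L\ln L$.
By Cauchy--Schwarz,
\begin{equation}
\sum_{i\ne j}c_{ij}\le\sqrt3\,v^{-2}L(\ln L)^{3/2}.
\label{eq:csum}
\end{equation}

\emph{Step 3: the next gate layer.}
For disjoint sets of sites $u,u'$, let $N(u,u')=\sum_{P,P'}\Cov(\hat P,\hat P')^2$ in the state after the measurements.
The sum runs over all Pauli strings on $u$ and on $u'$.
Let $b\neq b'$ be two bricks of the next layer.
Then $N(b,b')=16\|\rho_{bb'}-\rho_b\otimes\rho_{b'}\|^2$ is unchanged by the gates, and it bounds $\sum_{i\in b,j\in b'}\|C_{ij}\|^2$ at time $t+1$.

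Set $u=b\setminus M$, $u'=b'\setminus M$, and $n=|u|+|u'|\le4$.
Measured qubits are pure and factorized, so $N(b,b')=2^{4-n}N(u,u')$.
For $R\subseteq u$ and $R'\subseteq u'$, consider the covariance of $\prod_{i\in R}X_i$ and $\prod_{j\in R'}X_j$ given $X_M$.
Its square, averaged over the axes on $u\cup u'$, equals $3^{-|R|-|R'|}$ times the part of $N(u,u')$ with supports exactly $R$ and $R'$.
By Eq.~\eqref{eq:pinsker} and data processing, this square is at most twice the mutual information of $X_u$ and $X_{u'}$.
Since $\sum_{R,R'}3^{|R|+|R'|}=4^n$ and $2^{4-n}\cdot2\cdot4^n\le512$, we get, at fixed $M$,
\begin{equation}
\E N(b,b')\le512\,I(X_u{:}X_{u'}|X_M).
\end{equation}

The chain rule expands the last factor into at most one term $I(X_i{:}X_j|X_B)$ for each pair $i\in b$, $j\in b'$.
The set $B$ agrees with $M$ outside $b\cup b'$, and it contains some subset of the two brick partners of $i$ and $j$.
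Each of these four subsets has probability at least $v^2$ in the average that defines $c_{ij}$.
All terms are nonnegative, so
\begin{equation}
\E_MI(X_u{:}X_{u'}|X_M)\le v^{-2}\sum_{i\in b,\,j\in b'}c_{ij}.
\end{equation}
Pairs within a single brick add at most $9$ to $\Gamma$.
With Eq.~\eqref{eq:csum}, we conclude that $[\Gamma]\le9+512\sqrt3\,v^{-4}(\ln L)^{3/2}$, which implies Eq.~\eqref{eq:strobe}.

\textbf{Structured circuits with generic Clifford gates.}
Between integer times only $\hat\sigma^z$ measurements act, and $\Phi$ can rise by at most $L$ per period.
Equation~\eqref{eq:gain} with $\mathbf a=\mathbf e_z$ therefore gives
\begin{equation}
\gamma_z\sum_{i\ne j}\overline{|C_{ij}\mathbf e_z|^2}\le L .
\label{eq:zrule}
\end{equation}
Fix $i\ne j$ and a time $t$.
Let $\hat U$ be the gate on the brick of $j$ in the latest layer, with $\hat U=1$ if there was none.
Let $h(\hat U)$ and $k(\hat U)$ be the expectations of $|C_{ij}\mathbf e_z|^2$ and $\|C_{ij}\|^2$ at time $t$, conditioned on $\hat U$.

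If $j$ has been measured since that layer, then $C_{ij}=0$.
Otherwise, a single-qubit Clifford applied to $j$ after $\hat U$ commutes with all later events and only rotates $C_{ij}$.
The averages over the uniform measure $\nu$ on the two-qubit Clifford group thus satisfy $\nu(h)=\nu(k)/3$.

This group has $11520$ elements up to phases.
The actual law $\pi$ of $\hat U$ therefore obeys $p_u\nu\le\pi\le11520\,\nu$, and so $\pi(k)\le34560\,\pi(h)/p_u$.
Equations~\eqref{eq:zrule} and~\eqref{eq:fGamma} then give Eq.~\eqref{eq:broken}.

\textbf{Structured circuits with symmetric gates.}
Call two sites equivalent if the state is an eigenstate of $\hat\sigma_i^x\hat\sigma_j^x$.
Parity is conserved, so $\langle\hat\sigma_i^x\rangle=0$.
Choose $\mathbf n_i=\pm\mathbf e_x$, aligned within each equivalence class, and average over an independent overall sign for each class.
This shows that $L\fQ$ is at least the number of ordered equivalent pairs.

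Consider the square lattice on a cylinder, with vertices $(i,s)$ and $s=0,\dots,\lfloor t\rfloor$.
A horizontal edge is open if the corresponding $\hat\sigma^x\hat\sigma^x$ measurement occurs.
A vertical edge is open if the site receives neither a gate nor a $\hat\sigma^z$ measurement in that period.
A $\hat\sigma^x\hat\sigma^x$ measurement creates an equivalence and destroys none.
Any other event preserves the equivalences among the sites that it does not touch.
By induction, sites of the top row that are joined by an open path are equivalent after the last $\hat\sigma^x\hat\sigma^x$ layer.

If $i$ and $j$ are not joined, planar duality provides a self-avoiding dual path of $n$ closed edges that starts at the top row.
This path either links the two arcs between $i$ and $j$, or reaches the bottom of the cylinder.
In the first case it crosses the column of $i$ or of $j$, and in the second $n\ge L$.
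In both cases it starts within distance $n$ of $i$ or $j$, which leaves at most $4n\,3^{n-1}$ paths.

Each edge is closed with probability at most $\epsilon=1/225$.
The edges are independent, except for pairs of vertical edges that share a brick.
A given path is therefore closed with probability at most $\epsilon^{n/2}$, and $i$ and $j$ fail to be joined with probability at most
\begin{equation}
\sum_{n\ge1}4n\,3^{n-1}15^{-n}=\frac5{12}.
\end{equation}
The remainder of the last period touches $i$ or $j$ with probability at most $2\epsilon$.
Every pair is thus equivalent at time $t$ with probability at least $7/12-2\epsilon>1/2$, which proves Eq.~\eqref{eq:protected}.

\end{document}
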